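\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{When to Play Favorites: Optimal Selling Mechanisms with Expectations-Based Loss-Averse Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the sale of one good to expectations-based loss-averse bidders with independent private values. Balzer and Rosato (2022) show that secret and random reserve prices approach an upper bound on the profit from standard auctions. We optimize over all sealed-bid mechanisms. A uniformly distributed secret reserve price attains their bound exactly, and no symmetric mechanism does better. For any number of bidders, this auction maximizes revenue among all mechanisms if and only if no single exclusive offer to one bidder improves on it. Otherwise the seller exceeds the bound by discriminating among identical bidders. If the loss-aversion parameters satisfy $\lambda\le 3+2/\eta$, revenue is maximized by a descending auction interrupted by nested exclusive offers, which an explicit recursion computes. The threshold $3+2/\eta$ is sharp.

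\smallskip
\noindent\textbf{JEL classification}: D44, D81, D82.
\end{abstract}

\section{Introduction}

A seller who plans to hold an auction can first give one buyer an exclusive chance to purchase. Classical theory sees no reason to do so. When bidders are risk neutral and their values are independent draws from a common regular distribution, a standard auction with a public reserve price is optimal (Myerson, 1981; Riley and Samuelson, 1981).

Expectations-based loss aversion (K\H{o}szegi and Rabin, 2006, 2007) changes the seller's problem, because a bidder who expects to win will pay more to avoid losing. Balzer and Rosato (2022) show that this ``attachment effect'' makes public reserve prices suboptimal. They bound the profit from first-price and second-price auctions, and they construct secret and random reserve prices that come arbitrarily close to the bound (their Propositions 3 and 4). This leaves open whether the bound can be reached, and whether other mechanisms can exceed it.

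In this paper, we answer both questions. Section~\ref{model} presents their model, with the seller now free to choose any sealed-bid mechanism. Section~\ref{sym} finds the largest payments that support a given allocation rule. It follows that their bound holds for every symmetric mechanism, and that a uniform secret reserve price attains it. The idea of using random low prices to undo a buyer's plan not to buy is due to Heidhues and K\H{o}szegi (2014); see also Hancart (2022).

Section~\ref{asym} drops symmetry. Revenue is convex in each bidder's probability of winning, so the seller may prefer to concentrate attachment on a few bidders. Our main result, Proposition~\ref{main}, says exactly when she does. Among all the ways of discriminating among $N$ bidders, it is enough to test one: pausing a descending auction once, to make one offer to one bidder. When the test fails, Proposition~\ref{nested} finds the revenue-maximizing mechanism for $\lambda\le3+2/\eta$, a range that includes every $\lambda\le3$. Proposition~\ref{sharp} shows that the structure of this mechanism does not extend to any larger $\lambda$.

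Convex objectives also arise when bidders invest before an auction, and the closest earlier results come from that literature. Gershkov et al.\ (2021) derive the optimal symmetric mechanism. For two bidders, they and Zhang (2018) give conditions under which symmetry is optimal, and Zhang shows that the optimum alternates between auctions and negotiations; see also Andreyanov et al.\ (2024). For any number of bidders, Andreyanov et al.\ (2026) characterize the extreme interim allocation rules. They find the optimum under a regularity condition on marginal revenues that removes the need for ironing. We impose no such condition, and ask only that virtual values be increasing. To our knowledge, neither an exact test for symmetry nor a solution of the problem that requires ironing was previously available for $N\ge3$.

Section~\ref{conclusion} concludes and states what remains open. The proofs are in Appendix~\ref{proofs}.

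\section{The Model}\label{model}

\subsection{Environment}

There are $N\ge2$ bidders. Their values are independent draws from a distribution $F$ on $[0,\bar t]$ with continuous, strictly positive density $f$. The virtual value $V(t)=t-(1-F(t))/f(t)$ is nondecreasing, which is weaker than the monotone hazard rate assumed by Balzer and Rosato (2022). The seller's value is $t^S\in[0,\bar t)$. Her profit is her revenue, plus $t^S$ if she keeps the good.

We often identify a type $t$ with its quantile $s=F(t)$, and write $\psi(s)=V(F^{-1}(s))$. This function is continuous and nondecreasing, with $\psi(0)<0$ and $\psi(1)=\bar t$. Let $s_*$ be its largest zero.

In a \emph{mechanism}, bidders send messages simultaneously, and the messages determine a lottery over allocations and payments. Each bidder can stay out, in which case she receives and pays nothing. Given her rivals' strategies, a bidder faces a \emph{menu} of pairs $(x,P)$, each consisting of a probability of winning and an expected payment.

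\subsection{Bidders' Preferences and Solution Concept}

Bidders are loss averse over the good and risk neutral over money. Gain-loss utility has weight $\eta>0$, and losses count $\lambda>1$ times as much as gains. Define
\[
a=1+\eta,\qquad b=\eta(\lambda-1),\qquad \Phi(x)=ax+\tfrac b2x^2 .
\]
A type-$t$ bidder who expects to win with probability $y$ and chooses $(x,P)$ obtains
\[
U(x,P\,|\,y,t)=xt-P+\eta t\,x(1-y)-\eta\lambda t(1-x)y=xt(a+by)-P-\eta\lambda ty .
\]

\begin{definition}
A pair $(y,P)$ in a bidder's menu is an unacclimating personal equilibrium (UPE) for type $t$ if it maximizes $U(\cdot\,|\,y,t)$ over the menu. A strategy profile is a preferred personal equilibrium (PPE) if every type of every bidder chooses a UPE that maximizes $U(y,P\,|\,y,t)$ among the UPEs in her menu.
\end{definition}

We consider equilibria in which best replies exist: for every $w\ge0$, the function $wx-P$ attains its maximum on each menu. Let $\Pi^*$ be the supremum of the seller's expected profit over all mechanisms and all such PPEs.

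\section{Symmetric Mechanisms and Uniform Reserve Prices}\label{sym}

Let $q_i(t)$ and $P_i(t)$ be bidder $i$'s interim probability of winning and expected payment.

\begin{lemma}\label{pay}
In any PPE of any mechanism, $q_i$ is nondecreasing on $(0,\bar t]$ and
\begin{equation}\label{bound}
P_i(t)\le t\,\Phi(q_i(t))-\int_0^t\Phi(q_i(t'))\,dt' .
\end{equation}
Conversely, any allocation rule with nondecreasing $q_1,\dots,q_N$ is implemented for almost all types in a PPE of some mechanism, with equality in \eqref{bound}.
\end{lemma}

A bidder always prefers her least ambitious credible plan. Hence each additional unit of probability can be priced only at the attachment created by the units before it. Integrating \eqref{bound} by parts and passing to quantiles, the seller maximizes
\begin{equation}\label{profit}
t^S+\sum_{i=1}^N\int_0^1\big[\psi(s)\Phi(q_i(s))-t^Sq_i(s)\big]\,ds
\end{equation}
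over feasible nondecreasing interim rules.

Let $\hat s$ be the largest solution of $\psi(s)(a+bs^{N-1}/2)=t^S$, and let $\hat t=F^{-1}(\hat s)$. The bound of Balzer and Rosato (2022) is
\[
\hat\Pi=t^S\hat s^N+N\int_{\hat s}^1\psi(s)\Phi(s^{N-1})\,ds .
\]

\begin{proposition}\label{uniform}
No PPE with $q_1=\dots=q_N$ yields more than $\hat\Pi$. A first-price auction yields exactly $\hat\Pi$ if its secret reserve price is uniformly distributed on $[a\hat t,\,(a+b\hat s^{N-1}/2)\hat t]$. So does a second-price auction whose secret reserve price is uniformly distributed on $[a\hat t,\,(a+b\hat s^{N-1})\hat t]$.
\end{proposition}

In equilibrium, types below $\hat t$ stay out and types above $\hat t$ bid more than every possible reserve price. The randomness only makes timid plans incredible for the latter. This is why we reach a bound that Balzer and Rosato describe as strict: in their construction, every realization of the reserve price is some type's bid. From now on, ``the auction'' means either auction in Proposition~\ref{uniform}.

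\section{Concentrating the Attachment Effect}\label{asym}

\subsection{Schedules}

Give each bidder a \emph{position} that falls from $1$ to $s_*$. The good goes to the first bidder whose position passes her quantile, unless the seller has already stopped. We index time by the probability $z$ that nobody has been reached, so that $z$ falls as time passes.

Formally, a \emph{schedule} is a nondecreasing map $u:[s_*^N,1]\to[s_*,1]^N$ with $\prod_iu_i(z)=z$, together with a stopping point $z_0$. It is \emph{complete} if $z_0=s_*^N$. If $t^S=0$, complete schedules suffice. A type's probability of winning is the product of her rivals' positions at the time she is reached. In the auction, all positions fall together.

A schedule only describes the allocation rule. Messages remain sealed, and payments come from Lemma~\ref{pay}.

Divide $[s_*,1]$ into finitely many \emph{cells} of length at most $\delta$. A \emph{grid schedule} is a sequence of \emph{steps}, in each of which one bidder crosses one cell. A \emph{run} is a maximal sequence of consecutive steps by the same bidder. Let $\Pi_\delta$ be the largest profit from a grid schedule.

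\begin{proposition}\label{sched}
Some schedule attains $\Pi^*$, and $\Pi^*-N(a+b)\bar t\,\delta\le\Pi_\delta\le\Pi^*$.
\end{proposition}

Schedules correspond to the score allocations of Andreyanov et al.\ (2026), and Proposition~\ref{sched} is a variant of their reduction to such allocations. We include a short proof. The difficulty lies in choosing the schedule, which is a nonconvex control problem in $N$ dimensions.

\subsection{When Is the Auction Optimal?}

Suppose the seller pauses the auction when all positions equal $v$ and lowers one bidder's position alone to $p$. This is an \emph{exclusive offer} with cutoff $p$. If it is declined, the other positions fall together to $p$, and the auction resumes. Revenue changes by
\[
T(p,v)=\int_p^v\psi(s)\big[\Phi(v^{N-1})-\Phi(s^{N-1})\big]ds-(N-1)\int_p^v\psi(s)\big[\Phi(s^{N-1})-\Phi(ps^{N-2})\big]ds .
\]
The first term is the gain from the favored bidder. The second is the loss from her rivals.

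\begin{proposition}\label{main}
For every $N\ge2$, $\eta>0$ and $\lambda>1$, the following are equivalent:
\begin{enumerate}
\item[(a)] $T(p,v)\le0$ whenever $s_*\le p<v\le1$;
\item[(b)] the auction is optimal among all mechanisms when $t^S=0$;
\item[(c)] the auction is optimal among all mechanisms for every $t^S\in[0,\bar t)$.
\end{enumerate}
\end{proposition}

Two forces drive this result. First, discrimination is most attractive when winning probabilities are high. An offer is therefore less attractive if other bidders have already received offers. Second, if the seller optimally leaves a bidder waiting, that bidder's remaining types must be relatively unprofitable. Together, these forces allow the runs of an optimal schedule to be removed one by one.

Condition (a) holds if $\psi(s)/(a+bs)$ is nondecreasing on $[s_*,1]$, a condition of the kind found in the two-bidder literature. It implies that, for almost every $s>s_*$,
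\begin{equation}\label{local}
\frac{\psi'(s)}{\psi(s)}\ge\frac{bs^{N-2}}{a+bs^{N-1}} .
\end{equation}
For $N=2$ the three conditions coincide. For $N\ge3$, however, \eqref{local} does not imply (a), so that large offers can be profitable even when \eqref{local} holds. These claims are verified with the next result.

\begin{corollary}\label{cor}
\begin{enumerate}
\item If $\bar tf(\bar t)>2(a+b)/b$, then $\Pi^*>\hat\Pi$ for every $N$ and $t^S$.
\item If $\bar tf(\bar t)\le2(a+b)/b$ and $\psi$ is concave on $[s_*,1]$, then $\Pi^*=\hat\Pi$ for every $N$ and $t^S$.
\item If $t^S=0$, then $\Pi^*/\hat\Pi\le(2a+b)\big/\big(2a+\frac{bN}{2N-1}\big)$, and this constant is the best possible.
\end{enumerate}
\end{corollary}

For example, let $f(t)$ be proportional to $e^{kt}$ on $[0,1]$ with $k>0$. The hazard rate is increasing and $\psi$ is concave. With $\eta=1$ and $\lambda=2$, the auction is optimal if and only if $k/(1-e^{-k})\le6$, whatever the number of bidders.

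\subsection{Auctions Interrupted by Exclusive Offers}

We now maximize revenue, so $t^S=0$, allowing the test to fail.

\begin{definition}
A complete schedule with $u_1\le\dots\le u_N$ is nested if, for each $i$, every maximal time interval on which $u_i<u_N$ consists of a first part in which only bidder $i$ moves and a second part in which she does not move.
\end{definition}

Thus a common clock $u_N$ descends, and from time to time a bidder on the clock receives an exclusive offer. If she declines, she waits until the clock reaches her cutoff. Offers made to others while she waits have weakly higher cutoffs.

For grid points $p\le v$ and a number $Y>0$, set $W_0=0$ and $W_n(p,p,Y)=0$. For $p<v$, let
\begin{equation}\label{rec}
W_n(v,p,Y)=\max_{p\le r<v}\Big\{\Phi(Yv^{n-1})\int_r^v\psi+W_{n-1}(v,r,Yr)+W_n(r,p,Y)\Big\},
\end{equation}
where $r$ ranges over grid points. Here $n$ bidders must be carried from $v$ to $p$, the product of the other positions is $Y$, and $r$ is the next cutoff.

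\begin{proposition}\label{nested}
Let $t^S=0$ and $\lambda\le3+2/\eta$, or equivalently $b\le2a$.
\begin{enumerate}
\item Some nested schedule is optimal among all mechanisms.
\item On every grid, $\Pi_\delta=W_N(1,s_*,1)$.
\item If $\psi$ is concave on $[s_*,1]$, all offers can be made before the clock starts, and
\begin{equation}\label{offers}
\Pi^*=\max_{s_*\le p_1\le\dots\le p_N\le1}\ \sum_{i=1}^N\bigg[\Phi\Big(\prod_{j<i}p_j\Big)\int_{p_i}^1\psi+\int_{s_*}^{p_i}\psi(s)\,\Phi\Big(\prod_{j\ne i}\min\{p_j,s\}\Big)ds\bigg].
\end{equation}
\end{enumerate}
\end{proposition}

On a geometric grid with $K$ cells, $Y$ takes $O(NK)$ values. The recursion then needs $O(N^2K^4)$ operations, whereas there are $\binom{N+K}{N}$ ordered profiles of positions. The last result shows that the restriction on $\lambda$ is exactly the right one.

\begin{proposition}\label{sharp}
Let $t^S=0$ and $\lambda>3+2/\eta$. There are a number of bidders $N$ and a distribution $F$ with strictly increasing virtual values for which no nested schedule is optimal.
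\end{proposition}

With such strong loss aversion, the seller may want to return to a favored bidder with a second offer before the clock has reached the first cutoff.

\section{Conclusion}\label{conclusion}

Other work on mechanism design with loss-averse bidders includes Eisenhuth (2019), who lets the reference point adjust to the bid, and Muramoto and Sogo (2022), who allow bidder-specific reserve prices. We have kept the preferences and solution concept of Balzer and Rosato (2022) and enlarged the set of mechanisms. A uniform secret reserve price is the best symmetric design, and one family of inequalities decides whether it is the best design overall.

Some cases remain open. If the test fails and either $t^S>0$ or $\lambda>3+2/\eta$, we describe the optimum only through Proposition~\ref{sched}. We do not know whether a monotone hazard rate would widen the range in Proposition~\ref{nested}. We have also not treated loss aversion over money, or mechanisms that disclose rivals' messages before expectations are formed.

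\appendix
\section{Proofs}\label{proofs}

\noindent\textbf{Proof of Lemma~\ref{pay}}
\begin{proof}
Fix a bidder and drop her index. Let $G(w)=\max(wx-P)$ over her menu, and let $X(w)$ be the probability in some maximizer. As usual, maximizers at a strictly higher $w$ have weakly higher probabilities, and $G(w)=G(0)+\int_0^wX$. Since she can stay out, $G(0)\ge0$.

\textbf{Step 1: A type $t>0$ chooses her lowest UPE.} If $(y,P)$ and $(y',P')$ are UPEs with $y<y'$, then $P'-P\ge t(a+by)(y'-y)$. Since $U(y,P\,|\,y,t)=ty-P-bty(1-y)$, the payoff from the second minus that from the first is at most $t(y'-y)[1-a-b(1-y')]<0$.

\textbf{Step 2: The bound.} Suppose that some maximizer at $w>t(a+bx)$ has probability at most $x$. Then $y\mapsto X(t(a+by))$ is a nondecreasing map of $[0,x]$ into itself. By Tarski's theorem it has a fixed point, which is a UPE. Hence $q(t)\le x$.

Taking $x=q(t')$ and $w=t'(a+bx)$ for $t'>t$ shows that $q$ is nondecreasing. Next, for $x<q(\bar t)$, let $\tau(x)=\inf\{t>0:q(t)>x\}$. The same observation shows that $X(w)>x$ whenever $w>\tau(x)(a+bx)$. With $w_t=t(a+bq(t))$, it follows that
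\[
G(w_t)\ge\int_0^{q(t)}[w_t-\tau(x)(a+bx)]\,dx .
\]
Therefore $P(t)=w_tq(t)-G(w_t)\le C(q(t))$, where $C(y)=\int_0^y\tau(x)(a+bx)\,dx$. By Fubini's theorem, $C(q(t))$ is the right-hand side of \eqref{bound}.

\textbf{Step 3: The converse.} Each bidder reports a type $t'$ and a number $\alpha\in[0,1]$. The seller applies the allocation rule to the reported types. When the rule selects the bidder, the good is delivered with probability $\alpha$. The bidder is charged $C(\alpha q(t'))$, with her own $q$ and $C$.

If her rivals report truthfully, her menu is the graph of the convex function $C$ on $[0,q(\bar t)]$. The one-sided derivatives of $C$ are $\tau(y\pm)(a+by)$. So $y$ is a UPE for $t\in(0,\bar t)$ exactly when $q(t-)\le y\le q(t+)$. She chooses $q(t-)$, which she obtains by reporting truthfully, with $\alpha=1$ for all but countably many types.
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{uniform}}
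\begin{proof}
The bound follows from the majorization argument of Fan and Lorentz (1954), as used by Gershkov et al.\ (2021). The function $H(s,x)=\max\{0,\psi(s)\Phi(x)-t^Sx\}$ is convex in $x$. It has the subgradient
\[
H'(s,x)=(\psi(s)\Phi'(x)-t^S)\,\mathbf 1\{\psi(s)(a+bx/2)>t^S\},
\]
which is nonnegative and nondecreasing in both arguments. Feasibility of a symmetric rule $q$ requires $\int_s^1q\le(1-s^N)/N=\int_s^1y^{N-1}dy$ for all $s$. As $H'(s,q(s))$ is nonnegative and nondecreasing,
\[
\int_0^1[H(s,s^{N-1})-H(s,q(s))]\,ds\ge\int_0^1H'(s,q(s))\,(s^{N-1}-q(s))\,ds\ge0 .
\]
So \eqref{profit} is at most $t^S+N\int_0^1H(s,s^{N-1})\,ds=\hat\Pi$.

The rule $q(t)=F(t)^{N-1}\mathbf 1\{t>\hat t\}$ attains this value. Its function $C$ equals $\hat t\,\Phi(x)$ for $x\le\hat s^{N-1}$. Let types $t\le\hat t$ stay out. Let the others bid $C(q(t))/q(t)$ in the first-price auction, and $C'(q(t))$ in the second-price auction.

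For $x\le\hat s^{N-1}$ we have $C(x)/x=\hat t(a+bx/2)$ and $C'(x)=\hat t(a+bx)$. Given the uniform reserve price, the bids $C(x)/x$ and $C'(x)$ therefore win with probability $x$ in the respective auctions. The same is true for larger $x$, by monotonicity of bids. In both auctions the expected payment is $C(x)$, and other bids add no undominated options. The undominated menu is thus the graph of $C$, and Step 3 of the previous proof applies.
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{sched}}
\begin{proof}
Take any feasible nondecreasing rule. Setting $q_i=0$ below $s_*$ does not lower \eqref{profit}. Now replace each $q_i$ by its average $\bar q_{iI}$ on each cell $I$. This is feasible, since the seller can redraw each quantile within its cell. It changes $q_i$ by at most $\delta$ in $L^1$, so it costs at most $N(a+b)\bar t\delta$.

On such step functions the objective is convex. Its marginal coefficients at $\bar q$ are $c_{iI}=\psi_I\Phi'(\bar q_{iI})-t^S$, where $\psi_I$ is the average of $\psi$ on $I$. For each bidder they are weakly larger on higher cells. List the pairs $(i,I)$ with $c_{iI}>0$ in decreasing order of $c_{iI}$, breaking ties in favor of higher cells. This list is a grid schedule. It maximizes the linearized objective for every type profile, so by convexity it earns at least as much as $\bar q$.

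Every schedule has nondecreasing interim probabilities and is implementable by Lemma~\ref{pay}. This proves the inequalities.

Each $\log u_i$ is $1$-Lipschitz in $\log z$, so schedules form a compact set under uniform convergence. Along a convergent sequence, the generalized inverses $\sigma_i$ of $u_i$ converge almost everywhere. Hence so do the probabilities $q_i(s)=(\sigma_i(s)/s)\mathbf 1\{\sigma_i(s)>z_0\}$. Profit is thus continuous and attains its maximum.
\end{proof}

\noindent\textbf{Interchanging Steps}

\smallskip
The remaining proofs use interchange arguments in the tradition of Smith (1956) and Gittins (1979). An \emph{optimal grid schedule} will mean a complete grid schedule that maximizes revenue. We relabel bidders as it proceeds so that $u_1\le\dots\le u_N$ throughout, which does not affect revenue. Initial and final segments of a run consist of whole cells, and we identify them with the intervals crossed.

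For an interval $I\subset[s_*,1]$, let $|I|$ be its length, $m_I$ its midpoint and $\psi_I$ the average of $\psi$ on it. For $\theta\ge0$ define
\[
\rho_\theta(I)=\frac{\psi_I}{a+b\theta m_I}.
\]
Three facts are immediate.
\begin{enumerate}
\item[(F1)] If $m_I\ge m_{I'}$ and $\rho_\theta(I)\ge\rho_\theta(I')$, the same inequality holds for all smaller $\theta$.
\item[(F2)] On a union of adjacent intervals, $\rho_\theta$ is a weighted average of its values on the parts.
\item[(F3)] If $m_I\le v$, then $(a+b\theta v)\rho_\theta(I)$ is nondecreasing in $\theta$.
\end{enumerate}

Let $D$ be a nonempty block of consecutive steps by rivals of bidder $i$. During $D$, the product of these rivals' positions falls from $w_0$ to $w_1$. For a step of $D$ across a cell $J$, let $\theta_J$ be the product of all positions other than those of $i$ and the mover. Then $\sum|J|\theta_J=w_0-w_1$.

Suppose that $i$ crosses $I=[l,h]$ just before $D$ rather than just after. The seller gains $|I|\psi_I[\Phi(w_0)-\Phi(w_1)]$ from $i$, and loses $\sum|J|\psi_J[\Phi(h\theta_J)-\Phi(l\theta_J)]$ from the others. The net gain is
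\begin{equation}\label{swap}
|I|(w_0-w_1)\big[\psi_I(a+b\bar w)-\pi(a+b\theta_Dm_I)\big].
\end{equation}
Here $\bar w=(w_0+w_1)/2$ and $\pi=\sum|J|\theta_J\psi_J/(w_0-w_1)>0$, and $\theta_D$ is the average of the $\theta_J$ with weights $|J|\theta_J\psi_J$. If $D$ consists of one bidder crossing $I'$, then \eqref{swap} has the sign of $\rho_\theta(I)-\rho_\theta(I')$, where $\theta$ is the product of the other $N-2$ positions.

For $i<N$, write $\vartheta_i=\prod_{k\ne i,N}u_k$. This quantity weakly falls over time.

\begin{lemma}\label{history}
In an optimal grid schedule, let a run of bidder $i<N$ start at positions $u$, and let $R$ be an initial segment of it. Then $\rho_\theta(I)\ge\rho_\theta(R)$ for all $\theta\le\vartheta_i$ if either
\begin{enumerate}
\item[(i)] $I$ is a final segment of her previous run; or
\item[(ii)] $I=[u_j,s]$, where $j\ge i$ and $s$ is a grid point with $u_j<s\le u_N$.
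\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $D$ be the block between the two runs. Neither moving $I$ after $D$ nor moving $R$ before $D$ raises revenue. By \eqref{swap},
\[
\rho_{\theta_D}(I)\ge\pi/(a+b\bar w)\ge\rho_{\theta_D}(R).
\]
Every $\theta_J$ is at least $\vartheta_i$, so (F1) applies.

(ii) For $j=i$, iterate (i) over her earlier runs and use (F2). Now let $i<j<N$. Let $I'$ be the first run of $i$ after the latest run of $j$, replaced by $R$ if it is the current run. It starts from some $y\le u_j$. Put
\[
v=u_N,\quad w=\prod_{k\ne i,j}u_k,\quad q=u_jw,\quad x=yw,\quad \kappa=q/x\ge1 .
\]
Then $\vartheta_i=q/v$. We claim that every final segment $I$ of the latest run of $j$ satisfies
\begin{equation}\label{link}
(a+bx)\rho_{x/v}(I)\ge(a+bq)\rho_{q/v}(I').
\end{equation}
Equivalently, $\psi_{I'}/\psi_I\le h(x,x/v)$, where
\[
h(\omega,\theta)=\frac{a+b\omega}{a+b\kappa\omega}\cdot\frac{a+b\kappa\theta m_{I'}}{a+b\theta m_I}.
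\]
Since $\kappa\ge1$ and $\kappa m_{I'}\le u_j\le m_I$, the function $h$ is nonincreasing in both arguments.

The block $D$ between $I$ and $I'$ involves neither $i$ nor $j$. Suppose first that it is nonempty. Applying \eqref{swap} to $j$ gives $\psi_I(a+b\bar w)\ge\pi(a+b\theta_Dm_I)$, with $\bar w\ge x$ and $\theta_D\ge x/v$. When \eqref{swap} is applied to $i$, the number $\pi$ is unchanged, while $\bar w$ and $\theta_D$ are multiplied by $\kappa$. Hence $\psi_{I'}(a+b\kappa\bar w)\le\pi(a+b\kappa\theta_Dm_{I'})$. Dividing, $\psi_{I'}/\psi_I\le h(\bar w,\theta_D)\le h(x,x/v)$.

If $D$ is empty, interchanging $I$ and $I'$ and using (F1) gives
\[
\frac{\psi_{I'}}{\psi_I}\le\frac{a+bwm_{I'}}{a+bwm_I}\le h(x,w/\kappa)\le h(x,x/v).
\]
The middle inequality holds because
\[
(a+bwy)(a+bwm_I)-(a+bwu_j)(a+bwm_I/\kappa)=abw(m_I-u_j)(1-1/\kappa)\ge0 .
\]
This proves \eqref{link}.

By (i), $\rho_{q/v}(I')\ge\rho_{q/v}(R)$. At the start of each past run of $j$ we had $\vartheta_j\ge x/v$. So (i) and (F2) extend \eqref{link} to $I=[u_j,s]$. Finally, (F3) gives
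\[
(a+bq)\rho_{q/v}([u_j,s])\ge(a+bx)\rho_{x/v}([u_j,s])\ge(a+bq)\rho_{q/v}(R),
\]
and (F1) covers smaller $\theta$.
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{main}}
\begin{proof}
Clearly (c) implies (b). The schedule with one exclusive offer shows that (b) implies (a). For the rest, assume (a).

\textbf{Step 1: The gain from a run.} Given ordered positions $u$, \emph{starting the clock} means following the positions $\min\{u_k,s\}$ as $s$ falls from $v=u_N$ to $s_*$. Suppose that bidder $i$ first crosses $R=[r,u_i]$, preserving the order, and that the clock starts afterwards. Let $\Gamma$ be the gain in revenue relative to starting the clock at once.

If $i=N$, then $\Gamma=0$. Otherwise define, for $r<s<v$,
\[
n(s)=\#\{k>i:u_k>s\},\qquad\theta(s)=\prod_{k\ne i,N}\min\{u_k,s\},\qquad R_s=[r,\min\{u_i,s\}].
\]
When the clock reads $s$, the product of the positions of $i$'s rivals is $s\theta(s)$, and its derivative is $n(s)\theta(s)$. The run raises the winning probability of her type $y\in R$ from $y\theta(y)$ to $v\theta(v)$. For each of $n(s)$ rivals, it lowers the winning probability of type $s$ from $\theta(s)\min\{u_i,s\}$ to $\theta(s)r$. Nothing else changes. By Fubini's theorem,
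\begin{equation}\label{gain}
\Gamma=\int_r^vn\,\theta\,|R_s|\,(a+b\theta m_{R_s})\,\big[(a+b\theta s)\rho_\theta(R_s)-\psi(s)\big]\,ds .
\end{equation}
Taking $u=(v,\dots,v)$, $i=1$ and $r=p$ gives $T(p,v)=(N-1)\int_p^v\Omega_pg_p$. Here, with $m=(p+s)/2$,
\[
\Omega_p(s)=(s-p)s^{N-2}(a+bs^{N-2}m),\qquad g_p(s)=(a+bs^{N-1})\rho_{s^{N-2}}([p,s])-\psi(s).
\]
A nonnegative nonincreasing function $\phi$ is a mixture of indicators of initial intervals. So for every such $\phi$ with $\phi\,\Omega_p$ bounded, (a) implies
\begin{equation}\label{abel}
\int_p^{p'}\phi\,\Omega_p\,g_p\le0 .
\end{equation}

\textbf{Step 2: No run gains more than a grid error.} Choose $\varepsilon$ so that $\rho_\theta([p,s])$ changes by at most $\varepsilon$ when $s$ changes by at most $\delta$, for all $\theta\le1$ and all $p$. By uniform continuity, we can let $\varepsilon\to0$ with $\delta$.

Let $R$ be a run of bidder $i<N$ in an optimal grid schedule. Cut $[r,v]$ at the points $u_i,\dots,u_N$, and consider one piece $[p,p']$. On it $n$ is constant. Also $\theta(s)=\chi(s)s^{N-2}$, where $\chi\le1$ is nonincreasing, and $\theta(s)\le\vartheta_i$.

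On the lowest piece, $R_s=[p,s]$. On any other piece, $R_s=R$ and $p=u_j$ for some $j\ge i$, so Lemma~\ref{history}(ii) gives $\rho_\theta(R_s)\le\rho_\theta([p,s])+\varepsilon$. In both cases, (F3) shows that the bracket in \eqref{gain} is at most $g_p(s)+(a+b)\varepsilon$.

The coefficient of this bracket is $n\phi\,\Omega_p$, where
\[
\phi(s)=\frac{|R_s|}{s-p}\cdot\chi(s)\cdot\frac{a+b\,\xi(s)\,s^{N-2}m}{a+b\,s^{N-2}m},\qquad\xi(s)=\chi(s)\frac{m_{R_s}}m .
\]
The function $\xi$ is at most $1$ and nonincreasing, and $s^{N-2}m$ is increasing. So each factor of $\phi$ is nonincreasing, and \eqref{abel} applies on every piece. Since $\int n\theta\le1$, we obtain
\[
\Gamma\le(a+b)^2\varepsilon|R| .
\]

\textbf{Step 3: Proof of (b).} Let $\Lambda_k$ be the revenue from following the first $k$ runs of an optimal grid schedule and then starting the clock. With $t^S=0$, the first term $\Lambda_0$ is $\hat\Pi$ and the last is $\Pi_\delta$. The runs have total length at most $N$, so Step 2 gives $\Pi_\delta\le\hat\Pi+N(a+b)^2\varepsilon$. Letting $\delta\to0$ and using Proposition~\ref{sched} proves (b).

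\textbf{Step 4: Proof of (c).} At a point $p>s_*$ where $\psi$ is differentiable,
\begin{equation}\label{taylor}
g_p(s)=\frac{s-p}2\Big[\frac{bp^{N-2}\psi(p)}{a+bp^{N-1}}-\psi'(p)\Big]+o(s-p).
\end{equation}
So (a) implies \eqref{local} almost everywhere. The increments of the monotone function $\log\psi$ are at least the integrals of its derivative. For $s\ge z^{1/N}$, the derivative of $\log(a+bz/(2s))$ is at least $-bs^{N-2}/(a+bs^{N-1})$. Therefore $\psi(s)(a+bz/(2s))$ is nondecreasing in $s$ on $[z^{1/N},1]$.

Take any schedule that stops at $z_0$, and complete it by starting the clock. When the product of positions is $z<z_0$, the clock reads some $s\ge z^{1/N}$. Revenue then accrues at the rate $\psi(s)(a+bz/(2s))$ per unit of $z$. This is at least the rate in the symmetric schedule, where $s=z^{1/N}$.

By (b), the completed schedule raises no more than the complete symmetric one. So it raises no more before $z_0$ either. When stopped at $z_0$, both schedules leave the good unsold with probability $z_0$. The profit is thus at most that of a symmetric rule, and hence at most $\hat\Pi$.
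\end{proof}

\noindent\textbf{Proof of Corollary~\ref{cor}}
\begin{proof}
We first verify the claims made before the corollary. If $\psi(s)/(a+bs)$ is nondecreasing, (F3) and (F2) give $g_p(s)\le(a+bs)\rho_1([p,s])-\psi(s)\le0$. So (a) holds. We derived \eqref{local} above, and for $N=2$ it says that $\psi(s)/(a+bs)$ is nondecreasing.

Now let $N\ge3$, and let $\psi(s)$ be proportional to $(a+bs^{N-1})^{1/(N-1)}$ on an interval $[p,v]$. There \eqref{local} holds with equality. For $p\le y<s\le v$, H\"older's inequality gives $\psi(y)(a+bs^{N-1})>\psi(s)(a+bys^{N-2})$. Averaging over $y$ shows that $g_p(s)>0$, so $T(p,v)>0$.

\emph{Part 1.} Since $(1-F(t))/f(t)=(\bar t-t)(1+o(1))$ near $\bar t$, we have $\psi'(1)=2/f(\bar t)$. As in \eqref{taylor}, uniformly in $s\in[p,1]$,
\[
g_p(s)=\frac{s-p}2\Big[\frac{b\bar t}{a+b}-\frac2{f(\bar t)}\Big]+o(1-p).
\]
So $T(p,1)>0$ for some $p>\hat s$. This offer raises revenue and leaves the probability of sale unchanged.

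\emph{Part 2.} By concavity, $(a+bs)\psi'(s)-b\psi(s)$ is nonincreasing. It is nonnegative at $s=1$, so $\psi(s)/(a+bs)$ is nondecreasing.

\emph{Part 3.} Let $\Pi_{RN}=N\int_{s_*}^1\psi(s)s^{N-1}ds$ be the optimal risk-neutral revenue. Since $\Phi(x)\le(a+b/2)x$, we have $\Pi^*\le(a+b/2)\Pi_{RN}$. Chebyshev's integral inequality, applied to $\max\{\psi,0\}$ and $s^{N-1}$ under the density $Ns^{N-1}$, gives $\hat\Pi\ge\big(a+\frac b2\frac N{2N-1}\big)\Pi_{RN}$.

For $f$ proportional to $e^{kt}$ on $[0,1]$, put $\gamma=e^k-1$. Then
\[
\psi(s)=\frac1k\Big[\log(1+\gamma s)+1-\frac{e^k}{1+\gamma s}\Big].
\]
This is concave, and tends to $1$ for each $s>0$ as $k\to\infty$. So $\hat\Pi\to a+\frac b2\frac N{2N-1}$, while selling to one bidder alone yields $\Phi(1)\int_{s_*}^1\psi\to a+b/2$.
\end{proof}

The next lemma is the only place where $b\le2a$ is used.

\begin{lemma}\label{postpone}
Let $b\le2a$. In an optimal grid schedule, suppose that a bidder crosses $R=[r,y]$ with winning probability $q$. Suppose that the next block $D$ carries $n\ge1$ other bidders from a common position $v$ to a common position $p$, where $y\le p<v$. If $\rho_{q/v}([p,v])\ge\rho_{q/v}(R)$, then moving $R$ to just after $D$ does not lower revenue.
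\end{lemma}

\begin{proof}
Divide the positions of these $n+1$ bidders by $v$. Each winning probability involved is then $q$ times a product of $n$ rescaled positions, and $\Phi(qx)=q(ax+bqx^2/2)$. Replacing $b$ by $bq\le2a$, we may therefore assume that $v=q=1$ and that there are no other bidders. Put
\[
S=[p,1],\qquad m=\frac{1+p}2,\qquad M=\frac{1+p^n}2,\qquad Q=\frac{1+p^{n-1}}2 .
\]
For any sequence of steps carrying the $n$ bidders from $1$ to $p$, define
\[
A=\frac{\sum|J|\theta_J\psi_J}{1-p^n},\qquad B=\frac{\sum|J|\theta_J^2\psi_J}{1-p^n}.
\]
The revenue from these steps is proportional to $aA+brB/2$, so $D$ maximizes this expression. Let $A$ and $B$ now refer to $D$. By \eqref{swap}, we must show that $aA+bm_RB\ge\psi_R(a+bM)$. We compare $D$ with two alternatives.

First, let the $n$ bidders cross all of $S$ one after another. This gives
\begin{equation}\label{seq}
aA+brB/2\ge\psi_S\big(a+brM/(2m)\big).
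\end{equation}

Second, let all of them cross each cell before anyone enters the next, and call the resulting values $A'$ and $B'$. This order awards the good to a bidder in the highest occupied cell, so $A'\ge A$. Optimality of $D$ then gives $B\ge B'$. In this order, the steps across a cell $[l,h]$ satisfy
\[
\sum|J|\theta_J=h^n-l^n,\qquad\sum|J|\theta_J^2=(h^n-l^n)\frac{h^n+l^n}{h+l}\ge(h^n-l^n)\frac{h^{n-1}+l^{n-1}}2 .
\]
The last expression is the trapezoid rule for the concave function $w^{1-1/n}$ on $[l^n,h^n]$. Its sum over cells is therefore at least the single trapezoid $(1-p^n)Q$. Both $\psi_J$ and $(h^{n-1}+l^{n-1})/2$ are weakly larger on higher cells. Chebyshev's sum inequality, with weights $h^n-l^n$, thus gives $B'\ge QA'$. Hence $B\ge QA$.

Since $m_R\ge r/2$, the ratio $(aA+bm_RB)/(aA+brB/2)$ is nondecreasing in $B/A$. So \eqref{seq} implies
\[
aA+bm_RB\ge\psi_S\Big(a+\frac{brM}{2m}\Big)\frac{a+bm_RQ}{a+brQ/2}.
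\]
By hypothesis, $\psi_S\ge\psi_R(a+bm)/(a+bm_R)$. It therefore suffices to prove that the following quantity is nonnegative:
\begin{multline*}
(a+bm)\Big(a+\frac{brM}{2m}\Big)(a+bm_RQ)-(a+bm_R)(a+bM)\Big(a+\frac{brQ}2\Big)\\
=\frac{ab}m\Big[(m-M)(m-m_R)\Big(a+\frac{brQ}2\Big)-\frac y2(M-mQ)(a+bm)\Big].
\end{multline*}
We have $m-M=p(1-p^{n-1})/2$ and $M-mQ=(1-p)(1-p^{n-1})/4$. Also $m-m_R\ge(1-r)/2$, $Q\ge1/2$ and $y\le p$. So the bracket is at least
\[
\frac{p(1-p^{n-1})}8\Big[(1-r)\Big(2a+\frac{br}2\Big)-(1-p)(a+bm)\Big].
\]
For $b\le2a$, the last bracket is nonincreasing in $r$. At $r=p$ it equals $(1-p)(a-b/2)\ge0$.
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{nested}}
\begin{proof}
An ordered complete grid schedule is nested exactly when every run starts from the highest current position.

\textbf{Step 1: Some optimal grid schedule is nested.} Call a pair of steps an inversion if the earlier step crosses a strictly lower cell. Choose an optimal grid schedule with the fewest inversions.

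Suppose that some run starts below the highest position, and let $R^0$ be the last such run. Let $i$ be its bidder, and let $u^0$ and $\vartheta_i^0$ be the values of $u$ and $\vartheta_i$ when it starts. Let $j\ge i$ be the largest index with $u_j^0<u_N^0$, and put $p=u_j^0$.

Consider the period from the start of $R^0$ until bidder $N$ reaches $p$. After $R^0$, every run in this period starts from the highest position, which exceeds $p$. So bidders $1,\dots,j$ do not move again in the period. Take the last run in the period that goes below $p$. Let $R$ be its part below $p$, with winning probability $q$. There are two cases.

If the run is $R^0$, then bidders $j+1,\dots,N$ all stand at $v=u_N^0$, and $q/v=\vartheta_i^0$.

Otherwise, the run belongs to a bidder $k$ with $j<k<N$. It starts from some $v\le u_N^0$, where bidders $k+1,\dots,N$ remain, and $R=[r,p]$. By the ordering, bidder $j$ stands at or below $r$. She must therefore have moved in $R^0$. So $j=i$, and $R$ coincides as an interval with an initial segment of $R^0$. Moreover $q/v=\vartheta_k\le\vartheta_i^0$, because positions have only fallen and $u_i\le u_k^0$.

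In both cases, the rest of the period is a block $D$ that carries the bidders standing at $v$ to $p$. Lemma~\ref{history}(ii), applied at the start of $R^0$, gives $\rho_{q/v}([p,v])\ge\rho_{q/v}(R)$. By Lemma~\ref{postpone}, moving $R$ after $D$ preserves optimality. But this strictly reduces the number of inversions, a contradiction.

\textbf{Step 2: Parts 1 and 2.} Nestedness is preserved under uniform limits. Indeed, take a compact time interval on which $u_i<u_N$ in the limit. The same inequality holds there for all late terms of the sequence. Each term has a time before which only $i$ moves and after which she does not move, and a subsequence of these times converges. Exhausting a maximal interval by compact ones proves the claim. Part 1 now follows from Step 1 and the compactness and continuity established for Proposition~\ref{sched}.

Next, consider a nested grid path carrying $n$ bidders from $v$ to $p$. It begins with a run to some $r$. A nested path then carries the other $n-1$ bidders from $v$ to $r$, and another carries all $n$ bidders from $r$ to $p$. Conversely, any such concatenation is feasible. By induction, \eqref{rec} and Step 1 give part 2.

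\textbf{Step 3: Part 3.} In a nested optimal grid schedule, the first $N$ runs are the bidders' first runs. Hence $\Lambda_N$, defined in the proof of Proposition~\ref{main}, is a value of the maximand in \eqref{offers}.

Consider a later run $R=[r,v]$ of a bidder $i<N$, and fix $\theta\le\vartheta_i$. By concavity, $\psi(s)/(a+b\theta s)$ is first nondecreasing and then strictly decreasing, where either part may be empty. By Lemma~\ref{history}(i), $\rho_\theta$ is at least as large on the cell just above $v$ as on the cell just below it. So this function is nondecreasing up to $v-\delta$.

The bracket in \eqref{gain} is therefore at most $(a+b)\varepsilon'$. Here $\varepsilon'$ bounds the oscillation of $\psi(s)/(a+b\theta s)$ on intervals of length $\delta$, uniformly in $\theta\le1$. Summing over runs gives $\Pi_\delta\le\Lambda_N+N(a+b)^2\varepsilon'$. Letting $\delta\to0$ shows that $\Pi^*$ is at most the right-hand side of \eqref{offers}. The reverse inequality holds because every value of the maximand is the revenue of a schedule.
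\end{proof}

\noindent\textbf{Proof of Proposition~\ref{sharp}}
\begin{proof}
We first construct a step function $\psi$ and then smooth it.

\textbf{Step 1: The example.} Since $b>2a$, we can choose $p>0$ with $b(1-2p)>2a$. Put $m_3=(1+p)/2$. Then
\begin{multline*}
(a+bp/2)^2(a+bm_3)-(a+bpm_3/2)(a+b/2)(a+bp)\\
=abp(1-p)\,[2a-b(1-2p)]/8<0 .
\end{multline*}
Hence, for $s_*<p$ close to $p$ and $m_4=(s_*+p)/2$, there are numbers $\psi_1,\psi_3,\psi_4$ with
\begin{equation}\label{ex}
\psi_4>\frac{a+bm_4/2}{a+b/2},\qquad\frac{\psi_4}{a+bm_4}<\frac{\psi_1}{a+b}<\frac{\psi_3}{a+bm_3},\qquad\psi_3<\frac{a+bpm_3/2}{a+bp/2}.
\end{equation}
These inequalities imply $\psi_1>1>\psi_3>\psi_4>0$. Set $\psi_2=1$, and let $\psi=\psi_k$ on the cell $I_k$, where
\[
I_1=[1-N^{-2},1],\quad I_2=[1-N^{-1/2},1-N^{-2}],\quad I_3=[p,1-N^{-1/2}],\quad I_4=[s_*,p].
\]

\textbf{Step 2: Every optimal schedule is a grid schedule on these cells.} Suppose that a rival moves while bidder $i$ is strictly inside a cell. Draw a point uniformly from the cell, and let $i$ cross the whole cell at the time she originally passed that point. Expected revenue from $i$ is unchanged, since $\psi$ is constant on the cell. Her position at the time of each rival's move undergoes a mean-preserving spread. By strict convexity of $\Phi$, expected revenue from her rivals strictly rises.

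\textbf{Step 3: The first bidder crosses $I_4$ early.} A step across $I$ with winning probability $q$ contributes $|I|q(a+bqm_I/2)$ to $\int(a+bz/2)\,dz$. So revenue is a constant plus the sum, over all steps, of
\[
\gamma_k(q)=|I_k|\,q\,\big[\psi_k(a+bq/2)-(a+bqm_{I_k}/2)\big].
\]
As $N\to\infty$, the steps across $I_1$ and $I_2$ contribute $o(1)$ in total, uniformly over schedules. This uses $N|I_1|\to0$, $m_{I_2}\to1$ and $\sum|I|q\le1$.

For $k=3,4$, the functions $\gamma_k$ converge uniformly. By \eqref{ex} and (F1), their limits are negative at $q=p$ and positive at $q=1$. Since $\gamma_k(q)/q$ is affine, the limits are convex and uniquely maximized on $[0,1]$ at $q=1$. For large $N$ we also have $\gamma_k\le0$ on $[0,p]$. Only the first step across $I_3$ and the first step across $I_4$ can have $q>p$.

Now let bidder 1 run to $s_*$, and let everyone else cross $I_1$ and $I_2$ before going further. The sum is then $\gamma_3(1)+\gamma_4(1)+o(1)$, because $(1-N^{-1/2})^{N-1}\to0$. It follows that in every optimal schedule the first step across $I_4$ has $q\to1$. For large $N$, some bidder has therefore not yet finished $I_2$ when this step is taken.

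\textbf{Step 4: No optimal schedule is nested.} In a nested optimal schedule, the run of bidder 1 that contains $I_4$ starts from the highest position. By Step 3, this is the top of $I_1$ or the top of $I_2$.

In the first case, the run opens the schedule and is followed by a rival's step across $I_1$. Since $\rho_1(I_1)>\rho_1(I_4)$ for large $N$, interchanging that step with $I_4$ raises revenue.

In the second case, the run is immediately preceded by a rival's step across $I_1$. The other $N-2$ positions have product $\theta=(1-N^{-2})^{N-2}\to1$. For large $N$, \eqref{ex} gives $\rho_\theta(I_2\cup I_3)>\rho_\theta(I_1)$. Moving that step after $I_2\cup I_3$ therefore raises revenue. Both cases contradict optimality.

\textbf{Step 5: Smoothing.} Fix such an $N$. Nested schedules form a compact set, so their revenue falls short of the optimum by a positive margin. This persists under small $L^1$ changes of $\psi$ on $[s_*,1]$. Choose a nearby $C^1$ function with positive derivative that vanishes at $s_*$. Extend it to $[0,1]$, still $C^1$ with positive derivative, so that $\int_0^1\psi=0$. Then $F^{-1}(s)=(1-s)^{-1}\int_s^1\psi$ defines a distribution on $[0,\psi(1)]$. It has a continuous positive density, and its virtual value at quantile $s$ is $\psi(s)$.
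\end{proof}

\section*{References}
\begin{description}\small\itemsep0pt
\item Andreyanov, P., I. Krasikov and A. Suzdaltsev (2024). Scoring and favoritism in optimal procurement design. arXiv:2411.12714.
\item Andreyanov, P., I. Krasikov and A. Suzdaltsev (2026). Reduced forms: Feasibility, extremality, optimality. arXiv:2602.17812.
\item Balzer, B. and A. Rosato (2022). Never say never: Optimal exclusion and reserve prices with expectations-based loss-averse buyers. arXiv:2210.10938. Published in \emph{Journal of Economic Theory} 228 (2025), 106045. Proposition numbers refer to the arXiv version.
\item Eisenhuth, R. (2019). Reference-dependent mechanism design. \emph{Economic Theory Bulletin} 7.
\item Fan, K. and G. G. Lorentz (1954). An integral inequality. \emph{American Mathematical Monthly} 61.
\item Gershkov, A., B. Moldovanu, P. Strack and M. Zhang (2021). A theory of auctions with endogenous valuations. \emph{Journal of Political Economy} 129, 1011--1051.
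\item Gittins, J. C. (1979). Bandit processes and dynamic allocation indices. \emph{Journal of the Royal Statistical Society B} 41.
\item Hancart, N. (2022). Working paper, as cited in Balzer and Rosato (2022).
\item Heidhues, P. and B. K\H{o}szegi (2014). Regular prices and sales. \emph{Theoretical Economics} 9, 217--251.
\item K\H{o}szegi, B. and M. Rabin (2006). A model of reference-dependent preferences. \emph{Quarterly Journal of Economics} 121.
\item K\H{o}szegi, B. and M. Rabin (2007). Reference-dependent risk attitudes. \emph{American Economic Review} 97.
\item Muramoto, A. and T. Sogo (2022). Working paper, as cited in Balzer and Rosato (2022).
\item Myerson, R. B. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6.
\item Riley, J. G. and W. F. Samuelson (1981). Optimal auctions. \emph{American Economic Review} 71.
\item Smith, W. E. (1956). Various optimizers for single-stage production. \emph{Naval Research Logistics Quarterly} 3.
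\item Zhang, M. (2018). Auctions vs.\ negotiations: Optimal selling mechanism with endogenous bidder values. CRC TR 224 Discussion Paper 054.
\end{description}

\end{document}
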